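\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\rm (\alph{*})}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Am}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathrm D}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\lebe}{\mathrm L}
\newcommand{\hold}{\mathrm C}
\newcommand{\ball}{\mathrm B}
\newcommand{\e}{\mathbf e}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
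\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the KMS-inequalities]{A short proof of the optimal Korn-Maxwell-Sobolev\\ inequalities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gmeineder, Lewintan and Neff determined the linear maps $\Am$ for which
\[
\norm{P}_{\lebe^{p^*}(\R^n)}\le c\,\big(\norm{\Am[P]}_{\lebe^{p^*}(\R^n)}+\norm{\Curl P}_{\lebe^p(\R^n)}\big)
\]
holds for smooth, compactly supported matrix fields $P$. We give a short proof of their classification for all $n\ge2$ and $1\le p<n$, including the exceptional case $(p,n)=(1,2)$. We quote only the maximal theorem, Mikhlin's theorem and, for $p>1$, the fractional integration theorem. In particular, no Bourgain-Brezis estimate is assumed. The limiting estimate is proved in all dimensions at once, by one integration by parts and Tonelli's theorem.
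\end{abstract}

\maketitle

\section{Introduction}

Coercivity in linear elasticity comes from \emph{Korn's inequality}, which bounds the $\lebe^q$-norm of a compactly supported gradient by that of its symmetric part if $1<q<\infty$. In models with dislocations the relevant matrix fields $P$ are not gradients, and their incompatibility $\Curl P$ has to enter the estimate. Replacing the symmetric part by a general linear map $\Am\colon\R^{m\times n}\to\R^N$, one is led to the \emph{Korn-Maxwell-Sobolev (KMS) inequality}
\begin{align}\label{eq:KMS}
\norm{P}_{\lebe^{p^*}(\R^n)}\le c\,\Big(\norm{\Am[P]}_{\lebe^{p^*}(\R^n)}+\norm{\Curl P}_{\lebe^p(\R^n)}\Big),\qquad P\in\hold_c^\infty(\R^n;\R^{m\times n}),
\end{align}
where $1\le p<n$, $p^*=\frac{np}{n-p}$ and $c=c(p,n,\Am)$.

For $\Am=\sym$ and $p=1$, estimates of this type go back to \textsc{Garroni, Leoni \& Ponsiglione} \cite{GLP} in the plane and to \textsc{Conti \& Garroni} \cite{CG} in higher dimensions. General maps $\Am$ were treated by \textsc{Gmeineder \& Spector} \cite{GS} for $n=3$, and the full classification is due to \textsc{Gmeineder, Lewintan \& Neff} \cite{GLN}. The difficulty lies at $p=1$, where fractional integration fails and these works appeal to estimates of \textsc{Bourgain \& Brezis} \cite{BB03,BB07}. The aim of this note is a proof that includes this step and still takes only a few pages.

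\section{Main results}

\subsection{The classification}
Write $\A u\coloneqq\Am[\D u]$. We prove the following two theorems, which are \cite[Thms.~2.1 and~2.3]{GLN}. The terminology is recalled in Section~\ref{sec:notions}.

\begin{theorem}[The case $(p,n)\ne(1,2)$]\label{thm:1}
Let $n\ge2$, $1\le p<n$ and $(p,n)\ne(1,2)$. For a linear map $\Am\colon\R^{m\times n}\to\R^N$, inequality~\eqref{eq:KMS} holds if and only if $\A$ is elliptic.
\end{theorem}

\begin{theorem}[The case $(p,n)=(1,2)$]\label{thm:2}
For a linear map $\Am\colon\R^{2\times2}\to\R^N$, the following are equivalent:
\begin{enumerate}
\item\label{it:a} Inequality~\eqref{eq:KMS} holds with $(p,n)=(1,2)$.
\item\label{it:b} $\A$ is $\C$-elliptic.
\item\label{it:c} $\A$ is elliptic and cancelling.
\item\label{it:d} $\A$ is elliptic and $\dim\Am[\R^{2\times2}]\in\{3,4\}$.
\end{enumerate}
\end{theorem}

Both theorems reduce to a bound for the Riesz potential $\I(\Curl P)$, where $\I g\coloneqq|\cdot|^{1-n}*g$. For $p=1$ this bound is supplied by the next statement.

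\begin{proposition}\label{prop:key}
Let $n\ge2$ and $q=\frac n{n-1}$. If $f\in\hold_c^\infty(\R^n;\R^n)$ and $F\in\lebe^q(\R^n;\R^{n\times n})$ satisfy $\div f=\sum_{j,k}\partial_j\partial_kF_{jk}$ as distributions, then
\begin{align*}
\norm{\I f}_{\lebe^q(\R^n)}\le c(n)\Big(\norm{f}_{\lebe^1(\R^n)}+\norm{F}_{\lebe^q(\R^n)}\Big).
\end{align*}
\end{proposition}

This is the strong estimate of \textsc{Bourgain \& Brezis} \cite{BB07}, written in terms of potentials. Our main contribution is its one-page proof in Section~\ref{sec:key}. The potential $\I f$ fails to be controlled by $\norm{f}_{\lebe^1}$ alone because $f$ may concentrate at a point $y$. By subtracting a gradient, we make the kernel of $\I f(x)$ vanish at $y$, at the cost of the maximal function of $F$ at $x$. This works for \emph{every} $y\neq x$. We may therefore average over $y$, weighting each point by its contribution to $\I|f|(x)$, and the resulting integral can be evaluated.

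\subsection{Earlier proofs and related ideas}
The proof in \cite{GLN} quotes two results of Bourgain-Brezis type: the div-curl estimate for $n\ge3$, and the strong estimate for $n=2$. In the plane it also constructs `almost complementary parts' by a case analysis, and quotes the equivalence \ref{it:b}$\Leftrightarrow$\ref{it:c} (see \textsc{Gmeineder \& Rai\c{t}\u{a}} \cite{GR}). \textsc{Gmeineder, Lewintan \& Van Schaftingen} \cite{GLVS} later gave a more concise argument for $p=1$, which also applies to operators other than $\Curl$. It quotes the theory of cancelling operators and the strong estimate in the form of \cite[Thm.~9.2]{VS13}. The latter rests on the Littlewood-Paley approximation scheme of \cite{BB07}; see the survey \cite{VS14}.

The two special cases of Proposition~\ref{prop:key} that we need have known elementary proofs, by unrelated methods. For $F=0$, \textsc{Van Schaftingen} \cite{VS04} combines duality, slicing and Morrey's embedding. For $n=2$ there is a Fourier argument tied to $\lebe^2$; see \textsc{Bourgain \& Brezis} \cite{BB03}, \textsc{Maz'ya} \cite{Ma07} and \textsc{Mironescu} \cite{Mi}. Section~\ref{sec:key} replaces both by a single computation, which uses none of these devices and no decomposition into scales.

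Two earlier ideas lie behind this computation. Modifying the kernel near a \emph{fixed} point and integrating by parts is the method of \textsc{Bousquet \& Van Schaftingen} \cite{BVS} for Hardy inequalities, which extend those of \textsc{Maz'ya} \cite{Ma10}. Measuring concentration by first moments about a freely chosen centre is taken from \textsc{Stolyarov}'s work on Maz'ya's $\Phi$-inequalities \cite{St}. He sums such moments over dyadic cubes, by averaging the centre if the exponent is $2$, and by energy increments and the three lattice theorem otherwise. Our Lemma~\ref{lem:average} is a continuous relative of his estimate. Related concentration arguments appear in recent work of \textsc{Ars\'enio} on the Bourgain-Brezis problem in wider scales of spaces; see \cite{Ar2} and also \cite{Ar1}.\footnote{A concurrent approach to that problem, arXiv:2608.07845, is mentioned in \cite{Ar2}. We have not compared it with ours.} To our knowledge, the pointwise argument of Section~\ref{sec:key} is new.

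The reduction to $\I(\Curl P)$ is standard; compare \cite{GLN2,GLVS}. The choice of the vector field in~\eqref{eq:divcurl} comes from \cite[Sec.~4.2]{GLN}, which builds on \cite{GLP}.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains notation and the reduction, and Section~\ref{sec:key} the proof of Proposition~\ref{prop:key}. Theorems~\ref{thm:2} and~\ref{thm:1} follow in Sections~\ref{sec:plane} and~\ref{sec:rest}. Section~\ref{sec:sub} records the subcritical inequalities as a by-product.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
Throughout, $n\ge2$ and $\norm{\cdot}_q$ is the norm of $\lebe^q(\R^n)$. We write $\e_1,\dots,\e_n$ for the standard basis, $\ball_r(x)$ for open balls and $v\otimes\xi=v\xi^\top$. The constant $c$ may change from line to line. The field $\Curl P$ consists of the entries
\begin{align*}
(\Curl P)_{ijk}\coloneqq\partial_jP_{ik}-\partial_kP_{ij}
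\end{align*}
with $1\le i\le m$ and $1\le j<k\le n$. For $n=2$ it is thus the vector $\partial_1(P\e_2)-\partial_2(P\e_1)$.

\subsection{Differential operators}\label{sec:notions}
The symbol of $\A$ is $\A[\xi]v\coloneqq\Am[v\otimes\xi]$. We call $\A$
\begin{itemize}
\item \emph{elliptic} if $\A[\xi]v\ne0$ for all non-zero $v\in\R^m$ and $\xi\in\R^n$,
\item \emph{$\C$-elliptic} if the same holds for all non-zero $v\in\C^m$ and $\xi\in\C^n$, with $\Am$ extended $\C$-linearly,
\item \emph{cancelling} if $\bigcap_{\xi\in\R^n\setminus\{0\}}\A[\xi](\R^m)=\{0\}$.
\end{itemize}

\subsection{Classical bounds}
We use three textbook facts, for which see \cite[Ch.~I, \S1; Ch.~IV, \S3; Ch.~V, \S1]{Stein}. Let $1<q<\infty$.
\begin{itemize}
\item \emph{Maximal theorem.} The function $\M g(x)\coloneqq\sup_{r>0}\fint_{\ball_r(x)}|g|$ satisfies $\norm{\M g}_q\le c\norm g_q$.
\item \emph{Mikhlin's theorem.} If the symbol of a Fourier multiplier $T$ is smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree $0$, then $\norm{Tg}_q\le c\norm g_q$ for $g\in\lebe^2\cap\lebe^q$.
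\item \emph{Fractional integration.} For $g\in\hold_c^\infty(\R^n)$ one has $\widehat{\I g}(\xi)=\gamma_n|\xi|^{-1}\widehat g(\xi)$ with a constant $\gamma_n>0$, and $\norm{\I g}_{p^*}\le c\norm g_p$ if $1<p<n$.
\end{itemize}

\begin{lemma}[The role of ellipticity]\label{lem:ell}
Let $1<q<\infty$.
\begin{enumerate}
\item\label{it:suff} If $\A$ is elliptic, then $\norm P_q\le c\,(\norm{\Am[P]}_q+\norm{\I(\Curl P)}_q)$ for all $P\in\hold_c^\infty(\R^n;\R^{m\times n})$.
\item\label{it:nec} If $\norm{\D u}_q\le c\norm{\Am[\D u]}_q$ for all $u\in\hold_c^\infty(\ball_1(0);\R^m)$, then $\A$ is elliptic. In particular, \eqref{eq:KMS} implies ellipticity.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad~\ref{it:suff}. For $\xi\ne0$ and $X\in\R^{m\times n}$ put
\begin{align*}
S(\xi)X\coloneqq\Big(\Am[X],\ |\xi|^{-1}(\xi_jX_{ik}-\xi_kX_{ij})_{i,\,j<k}\Big).
\end{align*}
The second entry vanishes only if $X=v\otimes\xi$ for some $v$, so $S(\xi)$ is injective by ellipticity. Its left inverse $(S^\top S)^{-1}S^\top$ is smooth and homogeneous of degree $0$ in $\xi\neq0$. Since $S\widehat P\in\lebe^2$ is the Fourier transform of $(\Am[P],(\mathrm i\gamma_n)^{-1}\I(\Curl P))$, Mikhlin's theorem gives the claim.

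Ad~\ref{it:nec}. Suppose that $\Am[v\otimes\xi]=0$ with $v,\xi\ne0$. Take a non-zero $\varphi\in\hold_c^\infty(\ball_1(0))$ and set $u_t(x)\coloneqq t^{-1}\varphi(x)\sin(t\,x\cdot\xi)\,v$. Then $\D u_t=\varphi\cos(t\,x\cdot\xi)\,v\otimes\xi+O(t^{-1})$ uniformly. As $t\to\infty$, we get $\norm{\Am[\D u_t]}_q\to0$ while $\norm{\D u_t}_q$ has a positive limit, a contradiction.
\end{proof}

\section{The limiting estimate: Proof of Proposition~\ref{prop:key}}\label{sec:key}

In this section $q=\frac n{n-1}$, and $f,F$ are as in Proposition~\ref{prop:key}. We may assume $f\not\equiv0$. Put $\mathrm d\mu\coloneqq|f|\dif x$ and
\begin{align*}
V(x,y)\coloneqq\int_{\R^n}\frac{|y-z|}{|x-y|+|y-z|}\,\frac{\mathrm d\mu(z)}{|x-z|^{n-1}},\qquad x\ne y.
\end{align*}
This is the Riesz potential of $\mu$ at $x$, with the mass near $y$ damped.

\subsection{A pointwise bound}

\begin{lemma}\label{lem:pointwise}
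There is $c_0=c_0(n)>0$ such that $|\I f(x)|\le c_0\,(V(x,y)+\M F(x))$ whenever $x\ne y$.
\end{lemma}

\begin{proof}
For $i\in\{1,\dots,n\}$, fix $\varphi\in\hold_c^\infty(\ball_{1/2}(0))$ with $\nabla\varphi(0)=\e_i$. Let $\rho\coloneqq|x-y|$ and
\begin{align*}
\psi(z)\coloneqq\rho^{2-n}\varphi\Big(\frac{z-y}\rho\Big),\qquad \kappa(z)\coloneqq|x-z|^{1-n}\e_i-\nabla\psi(z).
\end{align*}
Then $\kappa(y)=0$, $|\D^2\psi|\le c\rho^{-n}$, and $\psi$ is supported in $\ball_{\rho/2}(y)\subset\ball_{2\rho}(x)$. Testing the equation for $\div f$ with $\psi$ gives
\begin{align*}
\I f_i(x)=\int_{\R^n}\kappa\cdot f\dif z-\int_{\R^n}\D^2\psi:F\dif z.
\end{align*}
The last integral is at most $c\,\M F(x)$ in modulus, so it suffices to show
\begin{align}\label{eq:kernel}
|\kappa(z)|\le c\,\frac{|y-z|}{\rho+|y-z|}\,|x-z|^{1-n}.
\end{align}
Outside $\ball_{\rho/2}(y)$ we have $|\kappa(z)|=|x-z|^{1-n}$, and the fraction is at least $\frac13$. Inside this ball, both $|x-z|$ and $\rho+|y-z|$ lie between $\frac12\rho$ and $\frac32\rho$. Hence $|\D\kappa|\le c\rho^{-n}$ there, and $\kappa(y)=0$ yields $|\kappa(z)|\le c\rho^{-n}|y-z|$. This proves~\eqref{eq:kernel}.
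\end{proof}

\subsection{Averaging over the centre}

\begin{lemma}\label{lem:average}
If $v\colon\R^n\to[0,\infty)$ is measurable and $v(x)\le V(x,y)$ whenever $x\ne y$, then $\norm v_q\le c(n)\norm f_1$.
\end{lemma}

\begin{proof}
Let $U(x)\coloneqq\int|x-y|^{1-n}\dif\mu(y)\in(0,\infty)$. Since $v(x)\le V(x,y)\le U(x)$, we have
\begin{align}\label{eq:average}
v(x)^q\le v(x)\,U(x)^{q-1}\le U(x)^{q-2}\int_{\R^n}\frac{V(x,y)}{|x-y|^{n-1}}\dif\mu(y).
\end{align}
Only points $y$ with $f(y)\ne0$ matter here. For these, $h_y(r)\coloneqq\mu(\ball_r(y))$ is positive and of class $\hold^1$ on $(0,\infty)$, with limits $0$ and $\norm f_1$ at the endpoints. Every point of $\ball_r(y)$ is within distance $|x-y|+r$ of $x$, so $U(x)\ge h_y(r)(|x-y|+r)^{1-n}$. As $q-2\le0$ and $(1-n)(q-2)=n-2$, it follows that
\begin{align}\label{eq:lower}
U(x)^{q-2}\le h_y(r)^{q-2}\,(|x-y|+r)^{n-2}\qquad\text{for all }r>0.
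\end{align}
Insert the definition of $V$ into~\eqref{eq:average}, use~\eqref{eq:lower} with $r=|y-z|$, and integrate in $x$. By Tonelli's theorem,
\begin{align*}
\norm v_q^q\le\iint h_y(|y-z|)^{q-2}\bigg[\int_{\R^n}\frac{|y-z|\,(|x-y|+|y-z|)^{n-3}}{|x-y|^{n-1}\,|x-z|^{n-1}}\dif x\bigg]\dif\mu(z)\dif\mu(y).
\end{align*}
The substitution $x=y+|y-z|w$ and a rotation show that, for $y\ne z$, the bracket equals the constant
\begin{align*}
J\coloneqq\int_{\R^n}\frac{(1+|w|)^{n-3}}{|w|^{n-1}\,|w-\e_1|^{n-1}}\dif w.
\end{align*}
It is finite, because both singularities are integrable and the integrand decays like $|w|^{-n-1}$. Finally, polar coordinates about $y$ give
\begin{align*}
\int_{\R^n}h_y(|y-z|)^{q-2}\dif\mu(z)=\int_0^\infty h_y(r)^{q-2}\,h_y'(r)\dif r=\frac{\norm f_1^{q-1}}{q-1}.
\end{align*}
Integrating in $y$, we obtain $\norm v_q^q\le(n-1)J\norm f_1^q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
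By Lemma~\ref{lem:pointwise}, Lemma~\ref{lem:average} applies to $v\coloneqq\max\{c_0^{-1}|\I f|-\M F,\,0\}$. Together with the maximal theorem, this gives
\[
\norm{\I f}_q\le c_0\,(\norm v_q+\norm{\M F}_q)\le c\,(\norm f_1+\norm F_q).\qedhere
\]
\end{proof}

\section{KMS-inequalities: The case $(p,n)=(1,2)$}\label{sec:plane}

We now prove Theorem~\ref{thm:2}. Each of its four statements implies ellipticity; for~\ref{it:a} this is Lemma~\ref{lem:ell}\,\ref{it:nec}. So assume that $\A$ is elliptic, and let $K\coloneqq\ker\Am$.

Over $\R$ and over $\C$, the singular $2\times2$ matrices are exactly the products $v\otimes\xi$. Thus every non-zero element of $K$ is invertible, and $\A$ is $\C$-elliptic precisely if the same is true of $K+\mathrm iK$. In particular,
\begin{align}\label{eq:eval}
K\ni X\mapsto Xx\in\R^2\quad\text{is injective for every }x\in\R^2\setminus\{0\},
\end{align}
whence $\dim K\le2$. Statement~\ref{it:d} says that $\dim K\le1$. It therefore suffices to show that \ref{it:a}--\ref{it:c} all hold if $\dim K\le1$ and all fail if $\dim K=2$.

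\subsection{Kernels of dimension at most one}
Here $K\subset\R G$ for some invertible $G\in\R^{2\times2}$.

Ad~\ref{it:a}. Given $P\in\hold_c^\infty(\R^2;\R^{2\times2})$, put $Q\coloneqq G^{-1}P$. Then
\begin{align}\label{eq:divcurl}
f\coloneqq\Curl Q=G^{-1}\Curl P\quad\text{satisfies}\quad\div f=\partial_1^2Q_{12}+\partial_1\partial_2(Q_{22}-Q_{11})-\partial_2^2Q_{21}.
\end{align}
The expressions $Q_{12}$, $Q_{22}-Q_{11}$ and $Q_{21}$ are linear forms in $P$ which vanish on $\R G\supset\ker\Am$. They are therefore bounded pointwise by $c\,|\Am[P]|$. Proposition~\ref{prop:key} yields
\begin{align*}
\norm{\I(\Curl P)}_2\le c\norm{\I f}_2\le c\,(\norm{\Curl P}_1+\norm{\Am[P]}_2),
\end{align*}
and~\eqref{eq:KMS} follows from Lemma~\ref{lem:ell}\,\ref{it:suff}.

Ad~\ref{it:b}. All non-zero elements of $K+\mathrm iK\subset\C G$ are invertible.

Ad~\ref{it:c}. Suppose that $\Am[X]\in\A[\xi](\R^2)$ for all $\xi\ne0$. Given $x\ne0$, choose $\xi\ne0$ orthogonal to $x$. Then $X-v\otimes\xi\in K$ for some $v$, and so $Xx\in Kx$. If $K=\{0\}$, this gives $X=0$. If $K=\R G$, every $x\ne0$ is an eigenvector of $G^{-1}X$, so $X\in\R G$. In both cases $\Am[X]=0$.

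\subsection{Kernels of dimension two}
Ad~\ref{it:a}. The maps in~\eqref{eq:eval} are now bijective. Hence for each $x\ne0$ there is a unique
\begin{align*}
H(x)\in K\quad\text{with}\quad H(x)\,x=\e_1.
\end{align*}
The field $H$ is smooth by Cramer's rule, is homogeneous of degree $-1$, and satisfies $|H(x)|\ge|x|^{-1}$. Let $H_1,H_2$ be its columns. Euler's identity and the derivative of $H(x)x=\e_1$ give, respectively,
\begin{align*}
\sum_jx_j\,\partial_jH_k=-H_k\qquad\text{and}\qquad\sum_jx_j\,\partial_kH_j=-H_k,\qquad k=1,2.
\end{align*}
Subtracting, we find $x_1\Curl H=x_2\Curl H=0$. Thus $\Curl H=0$ away from the origin.

Choose $\eta\in\hold_c^\infty(\ball_2(0))$ with $\eta=1$ on $\ball_1(0)$. For $R>2$, the field $P_R(x)\coloneqq(\eta(x/R)-\eta(x))H(x)$ belongs to $\hold_c^\infty(\R^2;K)$ and equals $H$ for $2<|x|<R$. By the homogeneity of $H$,
\begin{align*}
\Am[P_R]=0,\qquad\norm{\Curl P_R}_1\le2\int_{\R^2}|\nabla\eta|\,|H|\dif x<\infty,\qquad\norm{P_R}_2^2\ge2\pi\log\frac R2.
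\end{align*}
Letting $R\to\infty$ shows that~\eqref{eq:KMS} fails.

Ad~\ref{it:b}. Let $G_1,G_2$ be a basis of $K$. Since $\det G_2\ne0$, the polynomial $\det(G_1-\lambda G_2)$ has a root $\lambda\in\C$. Then $G_1-\lambda G_2$ is a non-zero singular element of $K+\mathrm iK$.

Ad~\ref{it:c}. By ellipticity, $\A[\xi](\R^2)$ has dimension two for every $\xi\ne0$. It therefore equals the two-dimensional space $\Am[\R^{2\times2}]$, and $\A$ is not cancelling. This completes the proof of Theorem~\ref{thm:2}.\qed

\section{KMS-inequalities: The case $(p,n)\ne(1,2)$}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:ell}, it only remains to show that
\begin{align}\label{eq:goal}
\norm{\I(\Curl P)}_{p^*}\le c\norm{\Curl P}_p.
\end{align}
For $p>1$ this is the fractional integration theorem. Let $p=1$, so that $n\ge3$. Fix a row index $i$ and write $\omega_{jk}\coloneqq\partial_jP_{ik}-\partial_kP_{ij}$. Given $j\ne k$, choose a third index $l$ and put
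\begin{align*}
f\coloneqq\omega_{jk}\,\e_l+\omega_{kl}\,\e_j+\omega_{lj}\,\e_k.
\end{align*}
Then $|f|\le|\Curl P|$, and $\div f=0$ by the symmetry of second derivatives. Proposition~\ref{prop:key} with $F=0$ gives $\norm{\I\omega_{jk}}_{1^*}\le c\norm{\Curl P}_1$. Summing over $i,j,k$ proves~\eqref{eq:goal}.
\end{proof}

\section{Subcritical exponents}\label{sec:sub}

Lemma~\ref{lem:ell} also yields the subcritical classification \cite[Thm.~2.4(b)]{GLN}. The companion statement for $q=1$ is an instance of Ornstein's non-inequality, which we do not revisit.

\begin{corollary}
Let $1\le p<\infty$ and $1<q<\infty$, with $q<p^*$ if $p<n$. Then $\A$ is elliptic if and only if there is $c>0$ such that, for all $r>0$ and $P\in\hold_c^\infty(\ball_r(0);\R^{m\times n})$,
\begin{align*}
\Big(\fint_{\ball_r(0)}|P|^q\Big)^{\frac1q}\le c\,\Big(\fint_{\ball_r(0)}|\Am[P]|^q\Big)^{\frac1q}+c\,r\Big(\fint_{\ball_r(0)}|\Curl P|^p\Big)^{\frac1p}.
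\end{align*}
\end{corollary}

\begin{proof}
By scaling we may take $r=1$. By Lemma~\ref{lem:ell} it then suffices to prove $\norm{\I g}_q\le c\norm g_p$ for $g\coloneqq\Curl P$, and by H\"older's inequality we may assume $p\le q$. As $g$ has mean zero, $|\I g(x)|\le c\,|x|^{-n}\norm g_1$ for $|x|\ge2$. This gives the bound outside $\ball_2(0)$. On $\ball_2(0)$, the function $\I g$ is the convolution of $g$ with $|\cdot|^{1-n}\mathbf 1_{\ball_3(0)}$. This kernel lies in $\lebe^s$ for $\frac1s\coloneqq1+\frac1q-\frac1p\in(1-\frac1n,1]$, so Young's inequality concludes the proof.
\end{proof}

\end{document}
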